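\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\sR{{}^*\RR}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\into{\longrightarrow}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diag}{diag}

\title[Semilinear hypergraphs]{Deciding finite colorability of semilinear hypergraphs: Rado's theorem for vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the partition regular systems of linear equations and inequalities whose unknowns are vectors. It follows that finite colorability is decidable for semilinear hypergraphs of every dimension and edge size, and also for Presburger hypergraphs.
\end{abstract}

A set $E\subseteq(\RR^n)^k$ is {\bf regular} if, however $\RR^n$ is colored with finitely many colors, there is $\langle x_0,\ldots,x_{k-1}\rangle\in E$ whose entries all get the same color. When $E$ consists of the enumerations of the edges of a hypergraph $H$ on $\RR^n$, this says that the chromatic number $\chi(H)$ is infinite. Three classical examples are the nonzero solutions of $x_0+x_1=x_2$ (Schur), the homothetic copies of a finite set (Gallai), and the pairs $\langle(a,b),(b,c)\rangle$ with $a<b<c$ (Ramsey). All three are defined by linear conditions.

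For each infinite cardinal $\kappa$, Schmerl \cite{avoid}, \cite{alg} characterized the algebraic hypergraphs with $\chi(H)\leq\kappa$, and in \cite{dec} he proved this property decidable. His methods do not separate finite chromatic numbers from $\aleph_0$, and he asked \cite[Question~4.14]{dec} whether $\chi(H)=\aleph_0$ is decidable. What is missing is a test for regularity.

For linear equations with $n=1$, the test is Rado's columns condition \cite{rado}, \cite{rado2}, which Deuber \cite{deu} turned into a structure theorem. It has been extended to inequalities \cite{hl}, and to commutative rings and their modules \cite{bdhl}, \cite{bk}. When $n\geq2$, the coefficients are arbitrary matrices. Sufficient conditions are given in \cite{bjm}, but we know of no earlier characterization. Any characterization has to include the theorems of Rado, Gallai and Ramsey at once.

Such a characterization is proved here (Theorem~3.1). Call a matrix {\bf echelon} if it is in reduced row echelon form and has no zero row.

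\begin{quote}
{\em Let $E\subseteq(\RR^n)^k$ be defined by a Boolean combination of homogeneous linear inequalities. Then $E$ is regular iff there are an $n\times m$ matrix $\Phi$ and echelon $m\times r$ matrices $A_0,\ldots,A_{k-1}$ such that
$$
\langle\Phi A_0\varepsilon,\ldots,\Phi A_{k-1}\varepsilon\rangle\in E,\quad\mbox{where }\varepsilon=(\eta,\eta^2,\ldots,\eta^r)^{\sf T},
$$
for all small $\eta>0$. The sizes $m$ and $r$ can be bounded in advance. If there are no such matrices, then a finite Borel coloring avoids $E$.}
\end{quote}

Inhomogeneous conditions reduce to homogeneous ones. Hence finite colorability is decidable for all semilinear hypergraphs, uniformly in their real coefficients (Corollary~4.2). This answers Schmerl's question affirmatively for equations of degree one (Corollary~4.3). Equations of higher degree are not treated, so we do not settle his question in full.

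The method also decides finite colorability of Presburger hypergraphs (Corollary~4.5). For the larger class of automatic graphs this problem is undecidable \cite{auto}. The existence of infinite cliques was already known to be decidable in linear arithmetic \cite{bglz}, but cliques do not detect infinite chromatic number, as the third example above shows.

It matters that the matrices be {\em reduced}. Let $\lambda\neq0$, and consider triples of distinct points $(a_i,b_i)\in\RR^2$ such that
$$
a_1=b_0,\qquad b_2=b_0,\qquad a_2=a_0+\lambda b_1.
$$
These form a regular set, as is seen by taking $\Phi$ to be the identity and
$$
A_0=\begin{pmatrix}1&0&0\\0&1&0\end{pmatrix},\quad
A_1=\begin{pmatrix}0&1&0\\0&0&1\end{pmatrix},\quad
A_2=\begin{pmatrix}1&0&\lambda\\0&1&0\end{pmatrix}.
$$
If the last equation is changed to $a_2=a_0+\lambda b_0$, then $\lambda$ moves into a pivot column. The parity of $\lfloor a/\lambda b\rfloor$ now gives a proper $2$-coloring. Thus a vector carries several scales, and a coloring can read one coordinate at the scale of another. The main new device, in Lemmas~3.1.1 and~3.1.2, reads all such digits in a way that is both linear and invariant.

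There are four sections. Definitions are collected in \S1. The Ramsey theorem needed for sufficiency is proved in \S2, and the characterization in \S3. Its consequences are in \S4.

\bigskip

{\bf \S1.\@ Preliminaries.} Throughout, $k,n\geq1$ and $K$ is a subfield of $\RR$. Vectors are columns, and $e_1,e_2,\ldots$ are the unit vectors. The entries of $x\in(\RR^n)^k$ are $x_0,\ldots,x_{k-1}$. A $q$-coloring is a function with at most $q$ values, where $1\leq q<\omega$.

\smallskip

{\bf 1.1.\@ Semilinear Sets.} Let $\Lambda$ be a finite set of affine functions on $(\RR^n)^k$. A set $E\subseteq(\RR^n)^k$ is {\bf determined} by $\Lambda$ if membership of $x$ in $E$ depends only on the signs ($-$, $0$ or $+$) of the numbers $\lambda(x)$, $\lambda\in\Lambda$. Such a set is {\bf semilinear}. It is a {\bf cone} if the members of $\Lambda$ can be taken to be linear forms.

A $k$-hypergraph $H$ on $\RR^n$ is a set of $k$-element subsets of $\RR^n$, called edges. A coloring is proper if no edge is monochromatic, and $\chi(H)$ is the least number of colors in a proper coloring. We call $H$ semilinear if the set $E_H$ of enumerations of its edges is semilinear. Distinctness of points is a semilinear condition, so the $k$-element solutions of any linear system form a semilinear hypergraph.

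\smallskip

{\bf 1.2.\@ The Hales--Jewett Theorem.} We use the multidimensional form of this theorem \cite{hj}.

\bigskip

{\sc Theorem 1.1:} {\em Given a finite nonempty set $F$ and $d,q<\omega$, there is $L<\omega$ with the following property. For each $q$-coloring of $F^L$ there are $d$ disjoint nonempty sets of positions, and letters $f_u\in F$ for the other positions $u$, such that all words that are constant on each of the $d$ sets and have $f_u$ in each other position $u$ get the same color.}

\bigskip

{\bf 1.3.\@ Echelon Matrices.} Let $\cE(m,r)$ be the set of echelon $m\times r$ matrices over $K$. Thus $A\in\cE(m,r)$ iff there are {\bf pivots} $1\leq p_A(1)<\cdots<p_A(m)\leq r$ such that column $p_A(j)$ is $e_j$, and every other column $s$ is in the span of the $e_j$ with $p_A(j)<s$. The set $\cE(0,r)$ has one element.

Suppose that $A\in\cE(m,r)$ and $B\in\cE(r,N)$. Column $p_B(s)$ of $AB$ is column $s$ of $A$. The earlier columns of $AB$ are combinations of the first $s-1$ columns of $A$, with coefficients taken from $B$. Hence $AB\in\cE(m,N)$, and its pivots are the numbers $p_B(p_A(j))$.

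If $m\geq1$, the {\bf head} of $A$ is the matrix formed by its first $p_A(m)$ columns. By the preceding remarks, the head of $AB$ depends only on $B$ and the head of $A$.

We call $B$ $s$-{\bf trivial} if its first $s$ pivots are $1,\ldots,s$. Then $A$ and $AB$ have the same first $s$ columns. A product of $s$-trivial matrices is $s$-trivial.

\smallskip

{\bf 1.4.\@ Templates.} The following objects play the role that the templates of \cite{alg} play for infinite cardinals.

\bigskip

{\sc Definition 1.2:} An {\bf echelon template} over $K$ of size $(m,r)$ consists of vectors $v_1,\ldots,v_m\in K^n$, tuples $w_1,\ldots,w_r\in(K^n)^k$ and, for each $i<k$, pivots $1\leq s(i,1)<\cdots<s(i,m)\leq r$, such that for all $i$ and $s$:
\begin{itemize}
\item[(T$_1$)] if $s=s(i,j)$, then $w_{s,i}=v_j$;
\item[(T$_2$)] if $s$ is none of the $s(i,j)$, then $w_{s,i}$ is in the $K$-span of $\{v_j:s(i,j)<s\}$.
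\end{itemize}
We allow $m=0$. The template {\bf lies in} $E$ if $\sum_s\eta^sw_s\in E$ for all sufficiently small $\eta>0$.

\bigskip

Let $\Phi$ be the matrix with columns $v_1,\ldots,v_m$. Then (T$_1$) and (T$_2$) say exactly that there are $A_i\in\cE(m,r)$, with pivots $s(i,j)$, such that $w_{s,i}=\Phi A_ie_s$. So this is the notion used in the introduction.

The {\bf sign} of a linear form $\lambda$ on a template is the sign of the first nonzero term of $\lambda(w_1),\ldots,\lambda(w_r)$, or $0$ if there is none. It equals the sign of $\lambda(\sum_s\varepsilon_sw_s)$ whenever the $\varepsilon_s$ are positive and all ratios $\varepsilon_{s+1}/\varepsilon_s$ are small enough. In particular, if $E$ is determined by a set $\Lambda$ of linear forms, then the signs of these forms on a template decide whether it lies in $E$.

\bigskip

{\sc Lemma 1.3:} {\em Let $\Lambda$ be a finite set of linear forms with coefficients in $K$. For each template over $\RR$ there is a template over $K$ on which every $\lambda\in\Lambda$ has the same sign, and whose vectors $v_j$ are linearly independent.}

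\bigskip

{\it Proof}. Let $Y\subseteq\RR$ be the $K$-span of all coordinates of the $v_j$ and $w_s$. It is finite-dimensional and contains each $\lambda(w_s)$. By sending the members of a basis of $Y$ to nearby rationals, we get a $K$-linear map $\theta_1:\RR\into K$ that preserves the sign of each $\lambda(w_s)$. Choose further $K$-linear maps $\theta_2,\ldots,\theta_d:\RR\into K$ so that the restrictions of $\theta_1,\ldots,\theta_d$ span the dual of $Y$.

Apply these maps coordinatewise. The new template has vectors $\theta_b(v_j)$ and tuples $\theta_a(w_s)$, ordered lexicographically by $(j,b)$ and by $(s,a)$. For entry $i$, the pivot belonging to $(j,b)$ is $(s(i,j),b)$. Then (T$_1$) is clear. For $\alpha\in\RR$, the functional $y\mapsto\theta_a(\alpha y)$ on $Y$ is a $K$-combination of the $\theta_b$. So $\theta_a(\alpha v_j)$ is in the $K$-span of the $\theta_b(v_j)$, which gives (T$_2$). Since $\lambda(\theta_a(w_s))=\theta_a(\lambda(w_s))$, the signs are unchanged.

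Finally, a vector that is in the span of the earlier ones can be deleted, along with its pivots, without affecting (T$_1$), (T$_2$) or the tuples. \qed

\bigskip

{\bf \S2.\@ A Ramsey Theorem.} For finite $K$, the next theorem would be the vector space Ramsey theorem of Graham, Leeb and Rothschild \cite{glr}. Our fields are infinite, so only finitely many matrices can be handled at a time. The proof adapts the known reduction to the Hales--Jewett Theorem ({\it cf.}\ \cite{spe}). Products of sets of matrices are taken elementwise.

\bigskip

{\sc Theorem 2.1:} {\em Let $\cA\subseteq\cE(m,r)$ be finite, where $m\leq r$, and let $q<\omega$. There are $N<\omega$ and a finite $\cB\subseteq\cE(r,N)$ such that, for every $q$-coloring of $\cE(m,N)$, there is $B\in\cB$ for which $\cA B$ is monochromatic.}

\bigskip

We use induction on $m$. The case $m=0$ is trivial. So fix $m\geq1$ and $q$, and assume the theorem for $m-1$.

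\bigskip

{\sc Lemma 2.2:} {\em Let $\cA\subseteq\cE(m,r)$ be finite and let $s\leq r$. Suppose that the head of each member of $\cA$ has at least $s$ columns. There are $N$ and a finite set $\cB\subseteq\cE(r,N)$ of $s$-trivial matrices such that, for every $q$-coloring $\varphi$ of $\cE(m,N)$, there is $B\in\cB$ for which $\varphi(AB)$ depends only on the head of $A\in\cA$.}

\bigskip

{\it Proof}. We use induction on the number of heads occurring in $\cA$. If $\cA=\varnothing$, use the identity matrix. Otherwise, let $h$ be a shortest head, having $t\geq s$ columns, and let $\cA_h$ be the set of members of $\cA$ with this head. Apply the inductive hypothesis to $\cA\setminus\cA_h$ and $t$, getting a set $\cB_1\subseteq\cE(r,N_1)$ of $t$-trivial matrices. Every member of $\cA_h\cB_1$ has head $h$. Let $F\subseteq K^m$ be the finite set of all columns of these matrices.

Get $L$ from Theorem~1.1 with $d=N_1-t$, and let $N=t+L$. Number the positions of a word $z\in F^L$ by $t+1,\ldots,N$, and regard $z$ as the matrix $(h\,|\,z)\in\cE(m,N)$.

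Consider a possible outcome of Theorem~1.1. It consists of sets $I_{t+1},\ldots,I_{N_1}$, listed in order of their least elements, and letters $f_u$. Associate with it the $N_1\times N$ matrix $B_2$ whose column $u$ is
$$
\begin{cases}
e_u&\mbox{if }u\leq t,\\
e_a&\mbox{if }u\in I_a,\\
\sum_{j\leq m}f_u(j)\,e_{p_h(j)}&\mbox{otherwise.}
\end{cases}
$$
This matrix is echelon and $t$-trivial. Let $\cB_2$ be the finite set of all such matrices. If $X\in\cA_h\cB_1$, then $Xe_{p_h(j)}=e_j$. So $XB_2=(h\,|\,z)$, where $z$ is constantly $Xe_a\in F$ on $I_a$ and is $f_u$ in each other position $u$.

Given $\varphi$, Theorem~1.1 therefore yields $B_2\in\cB_2$ such that $\cA_h\cB_1B_2$ is monochromatic. Now choose $B_1\in\cB_1$ by the inductive hypothesis, applied to the coloring $X\mapsto\varphi(XB_2)$. Then $B=B_1B_2$ is as required, so we can take $\cB=\cB_1\cB_2$. \qed

\bigskip

A {\bf head coloring} is one in which the color of a matrix depends only on its head.

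\bigskip

{\sc Lemma 2.3:} {\em Let $\cA\subseteq\cE(m,r)$ be finite, where $m\leq r$. There are $N$ and a finite $\cB\subseteq\cE(r,N)$ such that, for every head $q$-coloring $\varphi$ of $\cE(m,N)$, there is $B\in\cB$ for which $\varphi(AB)$ depends only on the last pivot of $A\in\cA$.}

\bigskip

{\it Proof}. We use induction on $r$. If $r=m$, then $|\cA|\leq1$ and there is nothing to prove. Let $r>m$. A member of $\cA$ whose last pivot is less than $r$ has the form $(A_0\,|\,a)$ with $A_0\in\cE(m,r-1)$. Any other member has the block form $\diag(A_1,1)$ with $A_1\in\cE(m-1,r-1)$. Let $\cA_0$ and $\cA_1$ be the sets of matrices $A_0$ and $A_1$ that occur.

Apply the inductive hypothesis to $\cA_0$, getting $\cB_1\subseteq\cE(r-1,N_1)$. Apply Theorem~2.1 for $m-1$ to $\cA_1\cB_1$, getting $\cB_2\subseteq\cE(N_1,N_2)$. Let $N=N_2+1$, and let $\cB$ consist of the matrices $\diag(B_1B_2,1)$ with $B_1\in\cB_1$ and $B_2\in\cB_2$.

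Given $\varphi$, choose $B_2$ so that $\varphi(\diag(X,1))$ is constant for $X\in\cA_1\cB_1B_2$. The function $X\mapsto\varphi((XB_2\,|\,0))$ is a head coloring of $\cE(m,N_1)$. Choose $B_1$ for it, and let $B=\diag(B_1B_2,1)$. The members of $\cA$ with last pivot $r$ all get one color, by the choice of $B_2$. For the others, $(A_0\,|\,a)B=(A_0B_1B_2\,|\,a)$ has the same head as $(A_0B_1B_2\,|\,0)$. So its color depends only on the last pivot of $A_0$. \qed

\bigskip

{\it Proof of Theorem~2.1}. Let $\cS$ be the finite set of members of $\cE(r,qr)$ whose nonpivot columns are zero. Apply Lemma~2.3 to $\cA\cS$, getting $\cB_1$. Apply Lemma~2.2 to $\cA\cS\cB_1$ with $s=1$, getting $\cB_2$. Let $\cB=\cS\cB_1\cB_2$.

Given $\varphi$, choose $B_2\in\cB_2$ so that $X\mapsto\varphi(XB_2)$ agrees on $\cA\cS\cB_1$ with a head coloring. Then choose $B_1\in\cB_1$ so that $\varphi(XB_1B_2)$ depends only on the last pivot of $X\in\cA\cS$. This colors the possible last pivots, and we extend it to a $q$-coloring of $\{1,\ldots,qr\}$. Some $r$ of these numbers have the same color. If $S\in\cS$ has them as its pivots, then $\cA SB_1B_2$ is monochromatic. \qed

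\bigskip

{\bf \S3.\@ The Characterization.} We can now prove the main result.

\bigskip

{\sc Theorem 3.1:} {\em Suppose that $E\subseteq(\RR^n)^k$ is a cone determined by a set $\Lambda$ of $\ell$ linear forms with coefficients in $K$. The following are equivalent:
\begin{itemize}
\item[$(1)$] $E$ is regular;
\item[$(2)$] for each finite Borel coloring of $\RR^n$, some tuple in $E$ is monochromatic;
\item[$(3)$] some echelon template over $\RR$ of size $(m,r)$, with $m\leq n$ and $r\leq kn+\ell$, lies in $E$;
\item[$(4)$] some echelon template over $K$ lies in $E$;
\item[$(5)$] for each finite coloring of $K^n$, some tuple in $E\cap(K^n)^k$ is monochromatic.
\end{itemize}}

\bigskip

{\it Proof}. The implications $(5)\Longrightarrow(1)\Longrightarrow(2)$ are trivial, and $(3)\Longrightarrow(4)$ follows from Lemma~1.3.

\smallskip

$(4)\Longrightarrow(5)$: Write the template as $\Phi,A_0,\ldots,A_{k-1}$, and let $\varphi$ be a $q$-coloring of $K^n$. Apply Theorem~2.1 to $\{A_0,\ldots,A_{k-1}\}$, getting $N$ and $\cB$. For a positive rational $\eta$, let $\varepsilon=(\eta,\ldots,\eta^N)^{\sf T}$. If $B\in\cB$, then $(B\varepsilon)_s=\eta^{p_B(s)}(1+O(\eta))$. So these numbers are positive for small $\eta$, and their consecutive ratios tend to $0$. As $\cB$ is finite, we can fix $\eta$ so that
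$$
\langle\Phi A_0B\varepsilon,\ldots,\Phi A_{k-1}B\varepsilon\rangle=\sum_s(B\varepsilon)_s\,w_s\in E
$$
for every $B\in\cB$. Give $X\in\cE(m,N)$ the color $\varphi(\Phi X\varepsilon)$. For some $B\in\cB$, all the $A_iB$ have the same color. The displayed tuple is then monochromatic.

\smallskip

$(2)\Longrightarrow(3)$: Regard $\RR$ as a structure having all Borel relations and functions, and let $\sR$ be an elementary extension. For $a,b\in\sR^d$, write $a\equiv b$ if $a$ and $b$ belong to the extensions of the same Borel subsets of $\RR^d$. If $a\equiv b$ and $f$ is a Borel function, then $f(a)\equiv f(b)$. This is a Borel version of an equivalence familiar from the study of partition regularity ({\it cf.}\ \cite{dl}).

Finitely many Borel sets generate a finite Borel coloring. So, by $(2)$ and the Compactness Theorem, we can choose $\sR$ so that there is
$$
x\in{}^*E\quad\mbox{with}\quad x_0\equiv x_1\equiv\cdots\equiv x_{k-1}.
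$$
We will read a template off $x$. An element of $\sR$ is {\bf appreciable} if it is finite and not infinitesimal. We write $a\ll b$ if $a/b$ is infinitesimal, and $\st$ for the standard part.

The first lemma extends the standard part to infinite elements. The use of additive characters as colorings goes back to Rado and to Straus \cite{str}.

\bigskip

{\sc Lemma 3.1.1:} {\em There is an $\RR$-linear map $\pi:\sR\into\RR$ such that $\pi(a)=\st(a)$ whenever $a$ is finite, and $\pi(a)=\pi(b)$ whenever $a\equiv b$.}

\bigskip

{\it Proof}. Let $G$ be the group of all homomorphisms, continuous or not, from $(\RR,+)$ to the unit circle. It is a real vector space under the scalar multiplication $(\alpha g)(\xi)=g(\alpha\xi)$. Define $\beta:\sR\into G$ by
$$
\beta(a)(\xi)=\st\big(e^{i\xi a}\big)\qquad(\xi\in\RR).
$$
Then $\beta$ is $\RR$-linear and annihilates the infinitesimals. Finite elements that are $\equiv$-equivalent have the same standard part, so $a\equiv b$ implies $\beta(a)=\beta(b)$. Since $\beta(1)$ is not the zero of $G$, there is a linear functional $\rho:G\into\RR$ with $\rho(\beta(1))=1$. Let $\pi=\rho\circ\beta$. \qed

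\bigskip

We apply $\pi$ to tuples coordinatewise. It then commutes with all real linear maps.

Because $\pi$ is sensitive to small relative changes in an infinite argument, different vertices must measure a common scale with exactly the same unit. The next lemma provides such units.

\bigskip

{\sc Lemma 3.1.2:} {\em To each positive $a\in\sR$ one can assign a positive $[a]\in\sR$ so that:
\begin{itemize}
\item[(a)] $a/[a]$ is appreciable;
\item[(b)] if $a/b$ is appreciable, then $[a]=[b]$;
\item[(c)] if $f:\RR^n\into\RR$ is Borel, $y\equiv z$ in $\sR^n$ and $f(y)>0$, then $y/[f(y)]\equiv z/[f(z)]$.
\end{itemize}}

\bigskip

{\it Proof}. Let $\nu(a)=\lfloor\log_2a\rfloor$, and define $[a]=2^{\nu(a)-\pi(\nu(a))}$. As $\pi(\nu(a))$ is real, (a) holds. If $a/b$ is appreciable, then $\nu(a)-\nu(b)$ is a standard integer and is therefore fixed by $\pi$. This gives (b).

In (c) we have $f(z)>0$ and $\nu(f(y))\equiv\nu(f(z))$. So $\pi$ sends both of these to the same real number $c$. The two vectors in (c) are the values at $y$ and at $z$ of the single Borel function $u\mapsto2^{\,c-\nu(f(u))}u$, which we set equal to $0$ where $f\leq0$. \qed

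\bigskip

Call the elements $[a]$ {\bf scales}. By (b), of any two distinct scales one is $\ll$ the other.

\bigskip

{\sc Lemma 3.1.3:} {\em Let $x\in(\sR^n)^k$ have $\equiv$-equivalent entries, and let $\Lambda$ be a set of $\ell$ real linear forms. There is a template over $\RR$, with $m\leq n$ and $r\leq kn+\ell$, on which each $\lambda\in\Lambda$ has the sign of $\lambda(x)$.

There is also a template, within the same bounds, on which $\lambda\in\Lambda$ has the sign of $\lambda(x)$ if $\lambda(x)$ is infinite, and has sign $0$ otherwise.}

\bigskip

{\it Proof}. We define $v_1,v_2,\ldots\in\RR^n$ by recursion. Given $v_1,\ldots,v_j$, let $V_j$ be their span, and let $Q_j$ be the orthogonal projection of $\RR^n$ with kernel $V_j$. Thus $Q_0$ is the identity.

Suppose that $Q_{j-1}$ is defined. Whether $Q_{j-1}x_i=0$ does not depend on $i$. If it is $0$, let $m=j-1$ and stop. Otherwise let
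$$
\delta_{i,j}=\big[\,\|Q_{j-1}x_i\|\,\big]\qquad\mbox{and}\qquad v_j=\pi(x_i/\delta_{i,j}).
$$
By Lemmas~3.1.1 and~3.1.2(c), the vector $v_j$ does not depend on $i$.

The vector $Q_{j-1}x_i/\delta_{i,j}$ has appreciable norm, and its standard part is its image $Q_{j-1}v_j$ under $\pi$. So $v_j\notin V_{j-1}$, and the recursion stops with $m\leq n$. Likewise $Q_jx_i/\delta_{i,j}$ is finite, with standard part $Q_jv_j=0$. Hence
$$
\delta_{i,1}\gg\delta_{i,2}\gg\cdots\gg\delta_{i,m}\qquad\mbox{for each }i<k.
$$

Let $\delta_1\gg\cdots\gg\delta_r$ list, without repetition, all the $\delta_{i,j}$ together with the scales $[\,|\lambda(x)|\,]$ for those $\lambda\in\Lambda$ with $\lambda(x)\neq0$. Then $r\leq kn+\ell$. Define $s(i,j)$ by $\delta_{s(i,j)}=\delta_{i,j}$, and let
$$
w_s=\pi(x/\delta_s).
$$
Condition (T$_1$) holds by the definition of $v_j$. For (T$_2$), suppose that $s$ is not a pivot for $i$, and that exactly $j$ of the pivots for $i$ precede $s$. Either $j=m$ and $Q_jx_i=0$, or else $\delta_{i,j+1}\ll\delta_s$. In both cases $Q_jx_i/\delta_s$ is infinitesimal. So $Q_jw_{s,i}=0$, that is, $w_{s,i}\in V_j$.

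Now let $\lambda\in\Lambda$. We have $\lambda(w_s)=\pi(\lambda(x)/\delta_s)$. If $\lambda(x)=0$, all these numbers vanish. Otherwise they vanish as long as $\delta_s\gg|\lambda(x)|$. At $\delta_s=[\,|\lambda(x)|\,]$ we get the standard part of an appreciable element having the sign of $\lambda(x)$. This proves the first assertion.

For the second, keep only those $s$ for which $\delta_s$ is infinite, and those $j$ for which $\delta_{i,j}$ is infinite. The latter condition does not depend on $i$, because the elements $\|Q_{j-1}x_i\|$ are equivalent. Both sets of indices are initial segments, so what remains is a template. Its signs are as stated, by the preceding paragraph. \qed

\bigskip

Since $x\in{}^*E$, the first template of Lemma~3.1.3 lies in $E$. This proves $(3)$, and with it Theorem~3.1. \qed

\bigskip

{\bf \S4.\@ Semilinear Hypergraphs.} For a semilinear $E\subseteq(\RR^n)^k$, let $\widehat E\subseteq(\RR^{n+1})^k$ be the set of tuples
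$$
\langle(t,tx_0),\ldots,(t,tx_{k-1})\rangle\quad\mbox{with }t>0\mbox{ and }x\in E.
$$
If $E$ is determined by $\ell$ affine functions, then $\widehat E$ is a cone determined by $\ell+k$ linear forms.

\bigskip

{\sc Corollary 4.1:} {\em If $H$ is a semilinear hypergraph, then the following are equivalent:
\begin{itemize}
\item[$(1)$] $\chi(H)$ is finite;
\item[$(2)$] $H$ has a proper Borel coloring with finitely many colors;
\item[$(3)$] no echelon template lies in $\widehat{E_H}$.
\end{itemize}}

\bigskip

{\it Proof}. If $\varphi$ is a coloring with no monochromatic tuple in $E_H$, then $(t,y)\mapsto\varphi(y/t)$, extended by a constant for $t\leq0$, has none in $\widehat{E_H}$. If $\psi$ has none in $\widehat{E_H}$, then $y\mapsto\psi(1,y)$ has none in $E_H$. Both constructions preserve Borel colorings. Now apply Theorem~3.1 with $K=\RR$. \qed

\bigskip

Call a formula $\phi(x_0,\ldots,x_{k-1},y)$ {\bf linear in} $x$ if it is a Boolean combination of inequalities $p(x,y)>0$, where each $p$ is a polynomial over $\QQ$ of total degree at most $1$ in the $x$-variables. For a real tuple $c$, let $H_c$ be the hypergraph whose edges are the $k$-element sets having an enumeration that satisfies $\phi(x,c)$. The next corollary gives decidability in the sense of \cite[Definition~4.10]{dec}.

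\bigskip

{\sc Corollary 4.2:} {\em There is an algorithm that, given a formula $\phi(x,y)$ linear in $x$, produces a formula $\theta(y)$ in the language of ordered fields such that $\chi(H_c)$ is finite iff $\RR\models\theta(c)$. In particular, finite colorability is decidable for semilinear hypergraphs with rational coefficients.}

\bigskip

{\it Proof}. From $\phi$ we can compute a definition of $\widehat{E_{H_c}}$, together with a number of linear forms that suffices to determine it for every $c$. Condition $(3)$ of Theorem~3.1 then involves finitely many choices of size and pivots, and for each choice finitely many real unknowns. So it is a first-order statement about $c$. The last assertion follows from Tarski's theorem. \qed

\bigskip

{\sc Corollary 4.3:} {\em There is an algorithm that, given a formula $\phi(x,y)$ built by conjunctions and disjunctions from equations that are linear in $x$, produces $\theta(y)$ such that $\chi(H_c)=\aleph_0$ iff $\RR\models\theta(c)$.}

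\bigskip

{\it Proof}. Using sums of squares and products, write $\phi$ as a single polynomial equation. By \cite[Corollary~4.12]{dec}, there is an algorithm that produces from such an equation a formula defining $\{c:\chi(H_c)\leq\aleph_0\}$. Combine it with Corollary~4.2. \qed

\bigskip

For homogeneous equations, Theorem~3.1 takes the form of a columns condition.

\bigskip

{\sc Corollary 4.4:} (Rado's Theorem for Vectors) {\em Let $C_0,\ldots,C_{k-1}$ be $l\times n$ matrices over $K$. The following are equivalent:
\begin{itemize}
\item[$(1)$] for every finite coloring of $K^n\setminus\{0\}$, the equation $\sum_iC_ix_i=0$ has a monochromatic solution;
\item[$(2)$] there are linearly independent $v_1,\ldots,v_m\in K^n$, with $m\geq1$, and positive integers $s(i,1)<\cdots<s(i,m)$ for each $i<k$, such that for every $s$ the vector
$$
\sum_{(i,j)\,:\,s(i,j)=s}C_iv_j
$$
is in the $K$-span of those $C_iv_j$ for which $s(i,j)<s$ and $s$ is not one of $s(i,1),\ldots,s(i,m)$.
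\end{itemize}}

\bigskip

{\it Proof}. Let $E$ be the cone of real solutions having no zero entry. By Theorem~3.1 and Lemma~1.3, statement $(1)$ holds iff $E$ contains a template over $K$ whose $v_j$ are independent. Such a template lies in $E$ iff $m\geq1$ and every $w_s$ solves the equation. Given the $v_j$ and the pivots, the condition in $(2)$ says exactly that $w_s$ can be so chosen, subject to (T$_1$) and (T$_2$). \qed

\bigskip

When $n=1$ we have $m=1$. The numbers $s(i,1)$ then partition the $C_i$ into blocks, and $(2)$ is Rado's condition.

A hypergraph on $\ZZ^n$ is {\bf Presburger} if it is definable in $(\ZZ,+,<)$.

\bigskip

{\sc Corollary 4.5:} {\em It is decidable whether a Presburger hypergraph has finite chromatic number.}

\bigskip

{\it Proof}. By quantifier elimination, the edges are defined by linear inequalities and congruences to some modulus $M$. The chromatic number is infinite iff it is infinite on some coset $b+M\ZZ^n$. After the substitution $x_i\mapsto b+Mx_i$, the congruences have constant truth values. So we may assume that the edges are enumerated by the integer points of a set $E$ determined by functions $\lambda+c_\lambda$ $(\lambda\in\Lambda)$, where the forms $\lambda$ and the constants $c_\lambda$ are integral.

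Let $\bar a=\langle a,\ldots,a\rangle$. We claim that the chromatic number is infinite iff the following holds.

\begin{quote}
$(*)$ There are $a\in\ZZ^n$ and a template over $\RR$, with $m\leq n$ and $r\leq kn+|\Lambda|$, such that $\bar a+\sum_sT^{\,r+1-s}w_s\in E$ for all large $T$.
\end{quote}

The sign of $\lambda+c_\lambda$ at the point in $(*)$ is the sign of $\lambda$ on the template if that is nonzero. Otherwise it is the sign of $\lambda(\bar a)+c_\lambda$. The sign patterns of templates of bounded size can be listed by Tarski's theorem. For each pattern, the existence of $a$ is a Presburger sentence. So $(*)$ is decidable, and it remains to prove the claim.

Suppose that the chromatic number is infinite. As before, there is $x\in{}^*E\cap({}^*\ZZ^n)^k$ with equivalent entries. Take the second template of Lemma~3.1.3. Consider the equations $\lambda(\bar a)=\lambda(x)$ in the unknown $a$, one for each $\lambda\in\Lambda$ such that $\lambda(x)$ is finite and hence a standard integer. The $x_i$ have a common residue to every standard modulus, so this system is solvable to every modulus. By the Smith normal form, it has a solution $a\in\ZZ^n$. For large $T$, each $\lambda+c_\lambda$ has the same sign at the point in $(*)$ as at $x$. So $(*)$ holds.

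Conversely, assume $(*)$ and let $\varphi$ be a finite coloring of $\ZZ^n$. By Lemma~1.3, take the template $\Phi,A_0,\ldots,A_{k-1}$ to be over $\QQ$. Get $N$ and $\cB$ from Theorem~2.1. Let $\varepsilon=D(T^N,\ldots,T)^{\sf T}$, where the positive integer $D$ clears the denominators of all the $\Phi A_iB$. For a large integer $T$, the tuple $\langle a+\Phi A_iB\varepsilon:i<k\rangle$ is an integer point of $E$ for every $B\in\cB$. Color $X\in\cE(m,N)$ by $\varphi(a+\Phi X\varepsilon)$ when this is defined, and with any of the colors otherwise. Theorem~2.1 gives a monochromatic edge. \qed

\bigskip

{\sc Remark:} Corollary~4.1 also applies to nonlinear hypergraphs that become semilinear in other coordinates. On taking logarithms, it covers hypergraphs on the positive orthant defined by binomial equations and inequalities. It also covers those whose edges are given by a closed connected subgroup of $G^k$, where $G$ is a simply connected nilpotent Lie group.

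\bigskip

Our Borel colorings come from a compactness argument, which gives no bound on the number of colors.

\bigskip

{\sc Question 4.6:} If a semilinear hypergraph with rational coefficients has finite chromatic number, is that number bounded by an elementary function of the length of its definition?

\bigskip

\end{document}
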